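\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\QM}{\mathcal{QM}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[A short construction]{A short construction of an extension of compact operators with no nontrivial multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of a theorem of Ghasemi and Koszmider: there is an essential extension of $\K(\ell_2(\cc))$ by $\K(\ell_2)$, where $\cc$ is the cardinality of the continuum, whose multiplier algebra is its unitization. This algebra is separably represented, type I, approximately finite dimensional and not stable, and it has no nontrivial quasi-multipliers. The proof uses the spectral theorem and one application of Zorn's lemma. It needs no transfinite recursion, descriptive set theory or $K$-theory.
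\end{abstract}

\maketitle

\section{Introduction}

A noncompact, locally compact space may have only one compactification. Mr\'owka \cite{mrowka} showed that this can happen for a space built from an almost disjoint family of subsets of $\N$. The algebra of continuous functions vanishing at infinity on his space is an essential extension of $c_0(\cc)$ by $c_0$, and all its multipliers lie in its unitization.

Ghasemi and Koszmider \cite[Theorem 6.1]{gk} obtained the noncommutative counterpart. They constructed a type I $C^*$-algebra $\A\subseteq\B(\ell_2)$ which contains $\K(\ell_2)$, fits into an exact sequence
$$0\rightarrow \K(\ell_2)\rightarrow \A\rightarrow \K(\ell_2(\cc))\rightarrow 0,$$
and has multiplier algebra $\M(\A)$ equal to its unitization $\tilde\A$. They showed that even the quasi-multipliers of $\A$ belong to $\tilde\A$, and deduced that a nonseparable extension of stable algebras of compact operators need not be stable. Our Theorem \ref{main} and Corollary \ref{further} give a new proof of these results.

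The proof in \cite{gk}, which is the only earlier one known to us, follows Mr\'owka's plan. It attaches a $\cc\times\cc$ matrix to every multiplier and shrinks the difference between this matrix and a scalar one in three stages. A transfinite recursion of length $\cc$ leaves fewer than $\cc$ nonzero entries. The perfect set property of Borel sets then leaves countably many. Finally, a separate argument shows that what remains is compact. The estimates along the way use liftings of matrix units from the Calkin algebra.

We replace the three stages by one observation, Lemma \ref{key}. Suppose that the matrix of a self-adjoint operator $R$ has two points in its essential spectrum. By averaging, we find approximate eigenvectors for both points all of whose coordinates are small. Copying them onto high levels of the Cantor tree gives an isometry $F$ such that $F^*RF$ is not a scalar modulo compact operators. This prevents $R$ from being a multiplier once $F$ is included in the construction. Since the coordinates are small, $F$ is almost orthogonal to all the branches of the tree. Moreover, the levels can be taken from any prescribed infinite set. If different operators are given almost disjoint sets of levels, their isometries are automatically almost orthogonal to each other. So the choices do not interfere, and they can all be made at once.

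The framework is that of \cite{gk}: the form of the algebra, the matrix of a quasi-multiplier, the use of maximality, the Cantor tree, and the pairing, which goes back to \cite{mrowka}. Lemmas \ref{maximal} and \ref{matrix} are versions of lemmas from Sections 2 and 3 of \cite{gk}. We prove them directly, working with isometries in place of matrix units. Vectors with small coordinates were used by Wofsey \cite[Section 2]{wofsey} to produce a projection almost orthogonal to a whole almost disjoint family. Serving $\cc$ requirements by pairwise almost disjoint sets is a familiar idea from the theory of almost disjoint refinements (see \cite{bv}). What is new here is Lemma \ref{key} and its use in place of the recursion and the counting of entries.

Section 2 contains two preliminary lemmas. In Section 3 we define the algebras and the matrices of their quasi-multipliers. The observation described above is proved in Section 4, and the construction is carried out in Section 5.

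We write $(e_n)_{n\in\N}$ and $(f_\xi)_{\xi\in X}$ for the canonical bases of $\ell_2=\ell_2(\N)$ and $\ell_2(X)$, where $\N=\{0,1,\dots\}$, and $\|x\|_\infty$ for the supremum norm of a vector. The quotient map of $\B(\ell_2)$ onto the Calkin algebra is $\pi$, and $T=^\K S$ means that $T-S$ is compact. An operator $T$ is \emph{almost scalar} if $T=^\K\lambda 1$ for some $\lambda\in\C$. For a $C^*$-algebra $\A$ with $\K(\ell_2)\subseteq\A\subseteq\B(\ell_2)$ and $1\notin\A$ we have $\tilde\A=\A+\C1$, and $\M(\A)$ consists of those $R\in\B(\ell_2)$ for which $R\A\cup\A R\subseteq\A$ (see \cite[3.12]{ped}). The space $\QM(\A)$ of quasi-multipliers consists of those $R\in\B(\ell_2)$ for which $\A R\A\subseteq\A$. It is closed under adjoints, and $\tilde\A\subseteq\M(\A)\subseteq\QM(\A)$.

\section{Preliminaries}

\subsection{Compact operators and the essential spectrum}

Compact operators send orthonormal sequences to norm null sequences. Hence
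\begin{equation}\label{diagonal}
T=^\K\lambda 1\quad\text{implies}\quad \lim_{n\to\infty}\langle Te_n,e_n\rangle=\lambda
\end{equation}
for $T\in\B(\ell_2)$. An operator which sends $(e_n)_{n\in\N}$ to a norm null sequence of pairwise orthogonal vectors is compact.

Let $M$ be a self-adjoint operator on $\ell_2(X)$. A real number $\lambda$ is in the \emph{essential spectrum} of $M$ if the spectral subspace of $M$ for every open interval containing $\lambda$ is infinite dimensional. If the essential spectrum is contained in $\{\lambda\}$, then for every $\varepsilon>0$ the spectral projection for $\{t:|t-\lambda|\geq\varepsilon\}$ has finite rank, so $M-\lambda1$ is compact. Thus, if $M$ is not almost scalar, its essential spectrum has at least two points.

\begin{lemma}\label{averaging}
Suppose that $\lambda$ is in the essential spectrum of a self-adjoint operator $M$ on $\ell_2(X)$, and that $k$ is a positive integer. Then there is a finitely supported unit vector $x$ with $\|x\|_\infty\leq 1/k$ and $\|Mx-\lambda x\|<1/k$.
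\end{lemma}

\begin{proof}
Every infinite dimensional subspace of $\ell_2(X)$ contains a unit vector which vanishes on a given finite set. Taking such a vector in the spectral subspace for a small interval around $\lambda$, and then truncating and normalizing it, we obtain a finitely supported unit vector $y$ which vanishes on the given set and satisfies $\|My-\lambda y\|<1/k^2$. So there are $k^2$ such vectors $y_1,\dots,y_{k^2}$ with pairwise disjoint supports. Put $x=(y_1+\dots+y_{k^2})/k$.
\end{proof}

\subsection{Families of almost orthogonal isometries}

Two isometries $W,W'\in\B(\ell_2)$ are \emph{almost orthogonal} if $W^*W'$ is compact. No isometry is almost orthogonal to itself. By Zorn's lemma, every family of pairwise almost orthogonal isometries is contained in a maximal one.

\begin{lemma}\label{maximal}
Suppose that $\W$ is a maximal family of pairwise almost orthogonal isometries and $R\in\B(\ell_2)$. If $W^*RW'$ is compact for all $W,W'\in\W$, then $R$ is compact.
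\end{lemma}

\begin{proof}
We first show that if $Z$ is noncompact, then so is $W^*Z$ for some $W\in\W$. For some $\varepsilon>0$ the spectral subspace $Y$ of $|Z|$ for $[\varepsilon,\infty)$ is infinite dimensional. As $Z$ is bounded below on $Y$, there is an isometry $U$ of $\ell_2$ onto $Z[Y]$, and $U=ZT$ for the bounded operator $T=(Z|Y)^{-1}U$. By maximality $W^*U=W^*ZT$ is noncompact for some $W\in\W$, and so is $W^*Z$.

If $R$ were noncompact, applying this to $R$ and then to $R^*W$ would give $W,W'\in\W$ such that $(W')^*R^*W$ is noncompact, contrary to the hypothesis.
\end{proof}

\section{Matrices of quasi-multipliers}

Suppose that $X$ is an infinite set and $\V=(V_\xi)_{\xi\in X}$ is a family in $\B(\ell_2)$ such that
\begin{equation}\label{orthonormal}
V_\eta^*V_\xi=^\K\delta_{\eta,\xi}1\qquad(\xi,\eta\in X).
\end{equation}
The elements $\pi(V_\eta V_\xi^*)$ are then nonzero and satisfy the same matrix unit relations as the rank one operators $E_{\eta,\xi}=\langle\,\cdot\,,f_\xi\rangle f_\eta$. So $E_{\eta,\xi}\mapsto\pi(V_\eta V_\xi^*)$ defines an injective, hence isometric, $*$-homomorphism on the matrix algebra over each finite subset of $X$. It therefore extends to an isometric $*$-homomorphism $\Phi$ from $\K(\ell_2(X))$ into the Calkin algebra. Put
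$$\A(\V)=\pi^{-1}\big[\Phi[\K(\ell_2(X))]\big].$$
This $C^*$-algebra contains $\K(\ell_2)$ as an essential ideal, with quotient isomorphic to $\K(\ell_2(X))$. It is nonunital, as the quotient is. It is type I, as both the ideal and the quotient are. Moreover,
\begin{equation}\label{entries}
\pi(V_\eta)^*\,\Phi(C)\,\pi(V_\xi)=\langle Cf_\xi,f_\eta\rangle 1\qquad(C\in\K(\ell_2(X)),\ \xi,\eta\in X).
\end{equation}
Indeed, this follows from \eqref{orthonormal} when $C$ is a matrix unit, and both sides are linear and continuous in $C$.

\begin{lemma}\label{matrix}
For every self-adjoint $R\in\QM(\A(\V))$ there is a bounded self-adjoint operator $M$ on $\ell_2(X)$ such that
$$V_\eta^*RV_\xi=^\K\langle Mf_\xi,f_\eta\rangle 1\qquad(\xi,\eta\in X).$$
\end{lemma}

\begin{proof}
The operator $R'=V_\eta V_\eta^*RV_\xi V_\xi^*$ belongs to $\A(\V)$. So \eqref{orthonormal} and \eqref{entries} give $V_\eta^*RV_\xi=^\K V_\eta^*R'V_\xi=^\K\lambda_{\eta,\xi}1$ for some $\lambda_{\eta,\xi}\in\C$. Taking adjoints, we get $\lambda_{\xi,\eta}=\overline{\lambda_{\eta,\xi}}$. For a finitely supported $x\in\ell_2(X)$ put $V(x)=\sum_\xi x(\xi)V_\xi$. By \eqref{orthonormal} we have $V(x)^*V(x)=^\K\|x\|^21$, so $\|\pi(V(x))\|=\|x\|$. Hence
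$$\Big|\sum_{\xi,\eta}\lambda_{\eta,\xi}\,x(\xi)\overline{y(\eta)}\Big|=\|\pi(V(y)^*RV(x))\|\leq\|R\|\,\|x\|\,\|y\|$$
for all finitely supported $x$ and $y$. Thus $(\lambda_{\eta,\xi})$ is the matrix of a bounded self-adjoint operator.
\end{proof}

\section{The Cantor tree and flat isometries}

From now on $X$ is the real interval $[1,2)$. We view the positive integers as the Cantor tree, with $2n$ and $2n+1$ as the immediate successors of $n$. Its $m$-th level is $L_m=\{2^m,\dots,2^{m+1}-1\}$. Each $\xi\in X$ determines the branch
$$B_\xi=\{\xi[m]:m\in\N\},\qquad\text{where }\ \xi[m]=\lfloor 2^m\xi\rfloor\in L_m.$$
If $\xi\neq\eta$, then $\xi[m]\neq\eta[m]$ for all large $m$, so $B_\xi\cap B_\eta$ is finite. Define isometries $S_\xi\in\B(\ell_2)$ by
$$S_\xi e_m=e_{\xi[m]}\qquad(m\in\N).$$

\begin{definition}
Let $D\subseteq\N$ be infinite. An isometry $F\in\B(\ell_2)$ is \emph{$D$-flat} if $\|Fe_n\|_\infty\to0$ and there are $m_0<m_1<\dots$ in $D$ such that $Fe_n$ is supported in $L_{m_n}$ for every $n\in\N$.
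\end{definition}

Such isometries always exist: send $(e_n)_{n\in\N}$ to the normalized characteristic functions of the levels $L_m$ for $m\in D$. In the next lemma the sets $B_\xi$ play a second role, as almost disjoint sets of indices of levels.

\begin{lemma}\label{orthogonal}
Suppose that $F_\xi$ is a $B_\xi$-flat isometry for each $\xi\in X$. Then all the isometries $S_\xi$ and $F_\xi$, for $\xi\in X$, are pairwise almost orthogonal.
\end{lemma}

\begin{proof}
Fix $\xi,\eta\in X$ and let $m_0<m_1<\dots$ witness that $F_\xi$ is $B_\xi$-flat. We have $S_\eta^*S_\xi e_m=0$ unless $\xi[m]=\eta[m]$, and $F_\eta^*F_\xi e_n=0$ unless $m_n\in B_\xi\cap B_\eta$. So both products have finite rank if $\xi\neq\eta$. For arbitrary $\xi$ and $\eta$ the vectors
$$S_\eta^*F_\xi e_n=\langle F_\xi e_n,e_{\eta[m_n]}\rangle\,e_{m_n}\qquad(n\in\N)$$
are pairwise orthogonal and have norms at most $\|F_\xi e_n\|_\infty$. Hence $S_\eta^*F_\xi$ is compact.
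\end{proof}

\begin{lemma}\label{key}
Suppose that $R\in\B(\ell_2)$ and a self-adjoint $M\in\B(\ell_2(X))$ satisfy
$$S_\eta^*RS_\xi=^\K\langle Mf_\xi,f_\eta\rangle 1\qquad(\xi,\eta\in X).$$
If $M$ is not almost scalar, then for every infinite $D\subseteq\N$ there is a $D$-flat isometry $F$ such that $F^*RF$ is not almost scalar.
\end{lemma}

\begin{proof}
Take distinct points $\lambda_0,\lambda_1$ of the essential spectrum of $M$. By Lemma \ref{averaging} there are finitely supported unit vectors $x_n\in\ell_2(X)$ with $\|x_n\|_\infty\to0$ such that $\langle Mx_n,x_n\rangle$ tends to $\lambda_0$ along even $n$ and to $\lambda_1$ along odd $n$. Copy $x_n$ onto the $m$-th level by putting
$$y_{n,m}=\sum_\xi x_n(\xi)S_\xi e_m=\sum_\xi x_n(\xi)e_{\xi[m]}.$$
Fix $n$. For large $m$ the map $\xi\mapsto\xi[m]$ is injective on the support of $x_n$, and then
\begin{equation}\label{copy}
\|y_{n,m}\|=1,\qquad\|y_{n,m}\|_\infty=\|x_n\|_\infty.
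\end{equation}
By the hypothesis and \eqref{diagonal}, as $m\to\infty$ we also have
$$\langle Ry_{n,m},y_{n,m}\rangle=\sum_{\xi,\eta}x_n(\xi)\overline{x_n(\eta)}\,\langle S_\eta^*RS_\xi e_m,e_m\rangle\longrightarrow\langle Mx_n,x_n\rangle.$$
So we can choose $m_0<m_1<\dots$ in $D$ such that \eqref{copy} holds for $m=m_n$ and
$$|\langle Ry_{n,m_n},y_{n,m_n}\rangle-\langle Mx_n,x_n\rangle|<2^{-n}.$$
The unit vectors $y_{n,m_n}$ are supported in the pairwise disjoint sets $L_{m_n}$, so $Fe_n=y_{n,m_n}$ defines a $D$-flat isometry. The sequence $\langle F^*RFe_n,e_n\rangle$ tends to $\lambda_0$ along even $n$ and to $\lambda_1$ along odd $n$. By \eqref{diagonal}, $F^*RF$ is not almost scalar.
\end{proof}

\section{The final construction}

The algebra will be $\A(\V)$ for a family $\V$ obtained in three steps:
$$\{S_\xi\}_{\xi\in X}\xrightarrow{\text{ flat isometries }}\{S_\xi,F_\xi\}_{\xi\in X}\xrightarrow{\text{ Zorn's lemma }}\W\xrightarrow{\text{ pairing }}\V.$$

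\begin{theorem}[Ghasemi and Koszmider]\label{main}
There is a type I $C^*$-algebra $\A$ such that $\K(\ell_2)\subseteq\A\subseteq\B(\ell_2)$, the quotient $\A/\K(\ell_2)$ is $*$-isomorphic to $\K(\ell_2(\cc))$, and
$$\QM(\A)=\M(\A)=\tilde\A.$$
\end{theorem}

\begin{proof}
Since $\B(\ell_2)$ has cardinality $\cc$, we can list its self-adjoint elements as $(R_\xi)_{\xi\in X}$. For each $\xi\in X$ choose a $B_\xi$-flat isometry $F_\xi$ such that $F_\xi^*R_\xi F_\xi$ is not almost scalar, if there is one. Otherwise let $F_\xi$ be any $B_\xi$-flat isometry.

By Lemma \ref{orthogonal}, the isometries $S_\xi$ and $F_\xi$ belong to some maximal family $\W$ of pairwise almost orthogonal isometries. The set $\W\setminus\{S_\xi:\xi\in X\}$ contains all the $F_\xi$, so it has cardinality $\cc$. List it without repetitions as $(W_\xi)_{\xi\in X}$. Let $U_0,U_1$ be the isometries given by $U_ie_n=e_{2n+i}$, and pair $S_\xi$ with $W_\xi$ by putting
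$$V_\xi=S_\xi U_0^*+W_\xi U_1^*.$$
Then $V_\xi U_0=S_\xi$ and $V_\xi U_1=W_\xi$. Also $V_\eta^*V_\xi=^\K\delta_{\eta,\xi}(U_0U_0^*+U_1U_1^*)=\delta_{\eta,\xi}1$, so $\V=(V_\xi)_{\xi\in X}$ satisfies \eqref{orthonormal}. Let $\A=\A(\V)$. In view of Section 3, it remains to show that every quasi-multiplier $R$ of $\A$ belongs to $\tilde\A$. Passing to real and imaginary parts, we may assume that $R=R_\zeta$ for some $\zeta\in X$.

Let $M$ be given for $R$ by Lemma \ref{matrix}. Multiplying the formula in that lemma by $U_i^*$ on the left and by $U_i$ on the right, for $i=0,1$, we obtain
\begin{equation}\label{halves}
S_\eta^*RS_\xi=^\K\langle Mf_\xi,f_\eta\rangle 1=^\K W_\eta^*RW_\xi\qquad(\xi,\eta\in X).
\end{equation}
Since $F_\zeta$ is one of the $W_\xi$, the second half of \eqref{halves} shows that $F_\zeta^*RF_\zeta$ is almost scalar. By the choice of $F_\zeta$, this means that $F^*RF$ is almost scalar for \emph{every} $B_\zeta$-flat isometry $F$. Now the first half of \eqref{halves} and Lemma \ref{key} imply that $M=\lambda1+C$ for some $\lambda\in\C$ and some compact $C$.

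Take $T\in\A$ with $\pi(T)=\Phi(C)$ and put $Z=R-\lambda1-T$. By \eqref{orthonormal}, \eqref{entries} and the choice of $M$, all the operators $V_\eta^*ZV_\xi$ are compact. Each member of $\W$ has the form $V_\xi U_i$, so $Z$ is compact by Lemma \ref{maximal}. Therefore $R=\lambda1+T+Z\in\tilde\A$.
\end{proof}

The other properties of the algebra recorded in \cite{gk} follow quickly. Here \emph{scattered} means that every nonzero $C^*$-subalgebra has a minimal projection, and \emph{approximately finite dimensional} (AF) means that every finite subset can be approximated arbitrarily well from a finite dimensional $C^*$-subalgebra.

\begin{corollary}\label{further}
The algebra $\A$ is scattered and AF, and it is not stable.
\end{corollary}

\begin{proof}
A nonzero $C^*$-subalgebra of $\A$ either contains a nonzero compact operator or embeds into $\K(\ell_2(\cc))$. In both cases it has a faithful representation in which it contains a nonzero finite rank projection. Such a projection of least rank is minimal.

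The preimages in $\A$ of the matrix algebras over finite subsets of $X$ form a directed family with dense union. Each of them is AF, by Brown's theorem that an extension of a separable AF algebra by a separable AF algebra is AF (see \cite[Section III.6]{davidson}). Hence $\A$ is AF.

Finally, $\M(\A\otimes\K(\ell_2))$ contains a unital copy of $\B(\ell_2)$ and so has no character, while $\M(\A)=\tilde\A$ has one. Thus $\A$ is not isomorphic to $\A\otimes\K(\ell_2)$.
\end{proof}

\end{document}
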